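# Entanglement of fractional powers for long-range elliptic operators, and the exact decay condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-\operatorname{div}(A\nabla)$ on $\mathbb R^n$, $n\ge2$. Lin and Liu proved the entanglement principle for fractional powers of $L$ when $A-I$ has compact support and all inputs decay like $e^{-a\sqrt r/\log r}$. We prove it when $A$ approaches $I$ only at a logarithmic rate, and we replace the decay hypothesis by Carleman's condition $\sum_m\|\langle x\rangle^m u\|^{-1/(2m)}=\infty$. One of the inputs need only be rapidly decreasing. Carleman's condition is exact: for compact perturbations, entanglement fails in every log-convex moment class that violates it. In the plane, for compactly supported inputs, it suffices that $A(x)\to I$.

## 1. Introduction

Throughout, $n\ge2$ and $A$ is a smooth, real symmetric, bounded, uniformly elliptic matrix field on $\mathbb R^n$. The operator $L=-\operatorname{div}(A\nabla)$ is self-adjoint, nonnegative and injective on $L^2$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The space of rapidly decreasing functions is
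$$\mathcal R=\{u:\langle x\rangle^m u\in L^2\text{ for all }m\}.$$
For $u\in L^2$, $L^su$ is the distribution $\phi\mapsto(u,L^s\phi)$.

Let $U\subset\mathbb R^n$ be nonempty and open, let $s_1,\dots,s_N$ be positive nonintegers, and let $b_k\in\mathbb C\setminus\{0\}$. The *entanglement principle* asserts that
$$u_1=\dots=u_N=0\ \text{ on }U,\qquad \sum_{k=1}^N b_kL^{s_k}u_k=0\ \text{ on }U \tag{1}$$
forces every $u_k$ to vanish identically. The condition on the orders is that, for $k\ne l$,
$$s_k-s_l\notin\mathbb Z\quad(n\text{ even}),\qquad s_k-s_l\notin\tfrac12\mathbb Z\quad(n\text{ odd}). \tag{2}$$

### Previous results

Feizmohammadi, Krupchyk and Uhlmann [FKU] discovered the principle on closed manifolds. Feizmohammadi and Lin [FL] proved it for $-\Delta$ on $\mathbb R^n$ under (2) and a decay hypothesis of exponential type. Parabolic and hyperbolic-space versions are in [LLY] and [Lin].

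The strongest results on $\mathbb R^n$ are due to Lin and Liu [LL].

* If $A-I$ has compact support and (2) holds, the principle is true when all inputs decay like $e^{-a\sqrt r}$, or like $e^{-a\sqrt r/\log r}$ (Theorem 1.3 and Propositions 1.4, 1.5 there).
* For such $A$, condition (2) is necessary, and the principle fails for decay $e^{-a\sqrt r/\log^{p}r}$ with $p>1$ (Theorem 1.6, Proposition 1.7).
* For general $A$ it holds for compactly supported inputs if $U$ meets the unbounded component of the complement of their supports (Theorem 1.1).
* For arbitrary $U$ it can fail in the plane for inputs in $C_c^\infty$ and orders satisfying (2), with $A-I$ arbitrarily small in any fixed $C^k$ norm (Theorem 1.8).

### New results

**Theorem 1.** *Assume (2), and assume that for some $p>2$*
$$|A(x)-I|+\langle x\rangle|\nabla A(x)|\le C\log^{-p}(e+|x|). \tag{3}$$
*Let $u_1,\dots,u_N\in\mathcal R$ satisfy (1). Suppose that all of them, with at most one exception, satisfy*
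$$\sum_{m\ge1}\|\langle x\rangle^m u\|^{-1/(2m)}=\infty. \tag{4}$$
*Then $u_1=\dots=u_N=0$.*

Section 6 extends this to distributions. In that form it contains Theorem 1.3 and Propositions 1.4 and 1.5 of [LL]. Hypothesis (3) allows every long-range perturbation with $|A-I|+\langle x\rangle|\nabla A|=O(\langle x\rangle^{-\epsilon})$. No smallness, analyticity or nontrapping condition is imposed.

For a positive log-convex sequence $(M_m)$ with $M_0=1$, let $\mathcal C\{M\}$ be the class of $u$ such that $\|\langle x\rangle^mu\|\le C^{m+1}M_m$ for some $C$ and all $m$.

**Theorem 2.** *Suppose $\operatorname{supp}(A-I)\subset B_R$ and $\sum_m M_m^{-1/(2m)}<\infty$. For any positive nonintegers $s_1<s_2$ there are nonzero real Schwartz functions $u_1,u_2\in\mathcal C\{M\}$ such that $u_1$, $u_2$ and $L^{s_1}u_1+L^{s_2}u_2$ all vanish on $B_R$.*

Hence, for compact perturbations, bounded $U$, and $N\ge2$ orders satisfying (2),
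$$\text{entanglement holds in }\mathcal C\{M\}\iff\sum_m M_m^{-1/(2m)}=\infty .$$

For a weight $e^{-w(r)}$ with $w$ increasing and convex in $\log r$, this is classically equivalent to $\int^\infty w(r)r^{-3/2}dr=\infty$; see [Ko, Ch. IV]. For example, take $w=a\sqrt r/(\log r\,(\log\log r)^\alpha)$. Then $M_m^{1/m}\asymp m^2\log^2m\,(\log\log m)^{2\alpha}$, so entanglement holds exactly when $\alpha\le1$. Every $\alpha>0$ lies between the positive and negative results of [LL].

**Theorem 3.** *Let $n=2$, assume (2), and assume only that $A(x)\to I$ as $|x|\to\infty$. Compactly supported $u_1,\dots,u_N\in L^2$ satisfying (1) vanish identically.*

By [LL, Theorem 1.8], convergence to $I$ cannot be replaced here by closeness to $I$. We do not claim that the rate in (3) is optimal, and we prove necessity of Carleman's condition only for compact perturbations.

### Method

The proofs in [LL] expand the resolvent at zero energy using the explicit free kernel. Such expansions are not available under (3). We use three steps instead.

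1. A rescaling argument for the heat flow separates the orders and shows that $L^{-j}u_k$ exists and vanishes on $U$ for all $j$ (Section 3).
2. A Carleman estimate in $n+1$ variables gives a Hardy–Rellich inequality for all powers $L^j$, with constant $C^j/(2j)!$ (Section 4).
3. This inequality and (4) make $u_k$ a quasi-analytic vector of $L^{-1/2}$ in the sense of Nussbaum [Nu] (Section 5).

## 2. Quoted and standard facts

**(R) Resolvent characterization** [LL, Proposition 2.4]. Let $u_k\in L^2$ vanish on $U$ and put $c_k=b_k\sin\pi s_k\neq0$. Then (1) holds if and only if
$$\sum_k c_k\lambda^{s_k}(L+\lambda)^{-1}u_k=0\quad\text{on }U\text{ for all }\lambda>0. \tag{5}$$

**(U) Unique continuation** [Ar]. On a connected open set, a solution of a second-order elliptic equation with smooth real coefficients is zero if it vanishes on a nonempty open subset.

Consequently, if $u\in L^2$ and the spectral measure $(E_L(\cdot)u,\phi)$ is zero for all $\phi\in C_c^\infty(U)$, then $u=0$. Indeed, $e^{-y\sqrt L}u$ is annihilated by $L-\partial_y^2$ for $y>0$ and vanishes on $U\times(0,\infty)$.

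**(M) Meyers' estimate** [Me]. Let $\mathbb L$ be a uniformly elliptic divergence-form operator. There are $p_0>2$ and $C$, depending only on the dimension and the ellipticity constants, such that for each ball $B$ of radius $\ell$,
$$|B|^{1-2/p_0}\|\nabla Z\|_{L^{p_0}(B)}^2\le C\int_{2B}\big(\ell^{-2}|Z|^2+\ell^2|\mathbb LZ|^2\big).$$

**(D) Weighted heat bound.** With $C_m$ depending only on $m$ and the ellipticity constants,
$$\|\langle x\rangle^me^{-tL}u\|\le C_m(1+t)^{m/2}\|\langle x\rangle^mu\|.$$
This is the Davies–Gaffney bound $\|e^\psi e^{-tL}e^{-\psi}\|\le e^{Ct\|\nabla\psi\|_\infty^2}$ with $\psi=\frac m2\log(1+t+|x|^2)$.

## 3. Separation of the orders

In this section we assume only that $A(x)\to I$. The Fourier transform is unitary. Put $\mathcal Df(x)=2^{n/2}f(2x)$ and
$$f_j(u)=\mathcal D^je^{-4^jL}u,\qquad h_j(u)=\|f_j(u)\|=\|e^{-4^jL}u\|.$$
Call $u$ *flat* if $h_j(u)=O(2^{-jM})$ for every $M$. A flat $u$ belongs to every $\operatorname{Dom}(L^{-i})$, because $\|L^{-i}u\|^2$ is a multiple of $\int_0^\infty t^{2i-1}\|e^{-tL}u\|^2dt$.

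Let $L_j=4^j\mathcal D^jL\mathcal D^{-j}=-\operatorname{div}(A(2^jx)\nabla)$. The resolvent identity gives
$$\|(L_j+1)^{-1}-(1-\Delta)^{-1}\|\le C\|(A(2^j\cdot)-I)\nabla(1-\Delta)^{-1}\|.$$
The right side tends to zero by Sobolev embedding, since $A(2^j\cdot)-I$ is bounded and tends to zero uniformly outside each neighborhood of $0$. Hence
$$\psi(L_j)\to\psi(-\Delta)\ \text{ in operator norm, for all }\psi\in C_0([0,\infty)). \tag{6}$$

Let $E_d$ be the space of $f$ with $\hat f=P(\xi)e^{-|\xi|^2}$, where $P$ is a homogeneous polynomial of degree $d$.

**Lemma 4.** *Let $u\in\mathcal R$.*

*(a) If $u$ is not flat, there is an integer $d\ge0$ such that $h_{j+1}/h_j\to2^{-n/2-d}$ and $\operatorname{dist}_{L^2}(f_j/h_j,E_d)\to0$.*

*(b) For every $M$ there is $\phi\in C_c^\infty(U)$ with $h_j(u-\phi)=O(2^{-jM})$.*

*Proof.* We use self-similar variables in weighted spaces, as in [GW], and a dichotomy of Poincaré–Perron type. Fix integers $D\ge0$ and $m>n/2+D+1$, and let $\mathcal X=L^2(\langle x\rangle^{2m}dx)$.

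We have $f_{j+1}=S_jf_j$ with $S_j=\mathcal De^{-3L_j}$. By (6), $S_j\to S:=\mathcal De^{3\Delta}$ in norm on $L^2$. By (D), these operators are uniformly bounded on $L^2(\langle x\rangle^{4m}dx)$. Interpolation gives $S_j\to S$ in norm on $\mathcal X$.

*The limit operator.* We have
$$\widehat{S^jf}(\xi)=2^{-jn/2}e^{-(1-4^{-j})|\xi|^2}\hat f(2^{-j}\xi).$$
Thus $S$ acts on $E_d$ as the scalar $\theta_d=2^{-n/2-d}$. Since $H^m\subset C_b^{D+1}$,
$$\mathcal X=E_0\oplus\dots\oplus E_D\oplus E_*,\qquad E_*=\{f:\partial^\alpha\hat f(0)=0\text{ for }|\alpha|\le D\}.$$
For $f\in E_*$ and $|\alpha|\le m$,
$$\big\|e^{-|\xi|^2/2}\partial^\alpha[\hat f(2^{-j}\xi)]\big\|\le C2^{-j(D+1)}\|f\|_{\mathcal X}.$$
For $|\alpha|\le D+1$ this is Taylor's formula. For larger $|\alpha|$ it follows from Hölder's inequality and $H^{m-|\alpha|}\subset L^s$, where $n/s=\min(n/2,|\alpha|-D-1)$.

Therefore $\|S^j|_{E_*}\|\le C(\theta_D/2)^j$. Give $E_*$ an equivalent norm in which $\|S|_{E_*}\|\le\frac23\theta_D$, and norm $\mathcal X$ by the maximum of the norms of the components. Let $\epsilon_j=\|S_j-S\|\to0$.

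*The dichotomy.* Let $0\ne u\in\mathcal X$, so that $f_j\neq0$ for all $j$. Fix $d\le D$. Let $\alpha_j$ be the largest norm of the components of $f_j$ in $E_0,\dots,E_d$, and let $\beta_j$ be the largest norm of the other components. Then
$$\alpha_{j+1}\ge\theta_d\alpha_j-\epsilon_j\max(\alpha_j,\beta_j),\qquad \beta_{j+1}\le\tfrac23\theta_d\beta_j+\epsilon_j\max(\alpha_j,\beta_j).$$
So for each $T>0$ there is $j_0(T)$, independent of $u$, such that
$$j\ge j_0(T),\quad \frac{\beta_j}{\alpha_j}\le T\quad\Longrightarrow\quad\frac{\beta_{j+1}}{\alpha_{j+1}}\le\frac23\frac{\beta_j}{\alpha_j}+C_T\epsilon_j<T. \tag{7}$$
It follows that $\beta_j/\alpha_j$ tends to $0$ or to $\infty$.

If it tends to $0$ for some $d\le D$, take the least such $d$. All components of $f_j$ outside $E_d$ are then $o(\|f_j\|_{\mathcal X})$. Since $E_d$ is finite-dimensional, the conclusion of (a) holds. Otherwise the $E_*$ component dominates, and $u$ lies in
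$$\mathcal F=\{u\in\mathcal X:h_j(u)=O((\tfrac34\theta_D)^j)\}.$$
The two cases exclude each other. As $D$ is arbitrary, (a) follows.

*Proof of (b).* Take $d=D$ and $j_0=j_0(1)$. By (7) and the dichotomy,
$$\mathcal F=\{u\in\mathcal X:\alpha_j\le\beta_j\text{ for all }j\ge j_0\}.$$
So $\mathcal F$ is a closed subspace.

Consider a subspace of $\mathcal X$ of dimension $1+\dim(E_0\oplus\dots\oplus E_D)$. For each $J\ge j_0$ it contains a unit vector with $\alpha_J=0$. By (7), this vector has $\alpha_j\le\beta_j$ for $j_0\le j\le J$. A limit point as $J\to\infty$ is a unit vector in $\mathcal F$. Thus $\mathcal F$ has finite codimension, and $\mathcal F+C_c^\infty(U)$ is closed.

Let $g\in L^2(\langle x\rangle^{-2m}dx)$ annihilate $\mathcal F+C_c^\infty(U)$. Then $g=0$ on $U$. For $\phi\in C_c^\infty(\mathbb R^n)$ we have $h_j(L^i\phi)=O(4^{-ij})$, so $L^iC_c^\infty\subset\mathcal F$ for large $i$. Hence $L^ig=0$, and $g$ is smooth. Applying (U) successively to $L^{i-1}g,\dots,g$ gives $g=0$. Therefore $\mathcal F+C_c^\infty(U)=\mathcal X$. Taking $D\ge M$ proves (b). ∎

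Part (b) lets us test (5) against one of the inputs, up to a negligible error.

**Proposition 5.** *Assume $A\to I$ and (2). If $u_1,\dots,u_N\in\mathcal R$ satisfy (1), then each $u_k$ is flat, and $L^{-i}u_k=0$ on $U$ for all $i\ge0$.*

*Proof.* Suppose the set $\mathcal I$ of indices of nonflat inputs is nonempty. For $k\in\mathcal I$, let $d_k$ be given by Lemma 4(a), and put $\sigma_k=n/2+d_k$. Fix an integer $J>1+\max_{k\in\mathcal I}(\sigma_k+2s_k)$.

*Removing the Taylor terms.* Define
$$Q(z)=\prod_{k=1}^N\prod_{i=0}^{J-1}(z-s_k-i),\qquad\psi_k(t)=Q(s_k-1-t\partial_t)\frac1{1+t}.$$
Apply $Q(\lambda\partial_\lambda)$ to (5) and set $\lambda=4^{-j}$. This gives
$$\sum_kc_k4^{-js_k}\psi_k(4^jL)u_k=0\quad\text{on }U. \tag{8}$$
For $t>1$ we have $\psi_k(t)=\sum_{i\ge0}(-1)^iQ(s_k+i)t^{-i-1}$. Hence $|\psi_k(t)|\le C(1+t)^{-J-1}$ on $[0,\infty)$. Integration by parts for $0<\sigma<1$, followed by analytic continuation, gives
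$$\int_0^\infty\psi_k(t)t^{\sigma-1}dt=\frac{\pi\,Q(s_k+\sigma-1)}{\sin\pi\sigma},\qquad0<\sigma<J+1. \tag{9}$$
For $k\in\mathcal I$ this is nonzero at $\sigma=\sigma_k$. Indeed, if $n$ is even, (2) shows that numerator and denominator both have simple zeros there. If $n$ is odd, (2) shows that neither vanishes.

*Error bounds.* Put $\|v\|_j^2=((1+4^jL)^{-J}v,v)$, so that $|(\psi_k(4^jL)v,v')|\le C\|v\|_j\|v'\|_j$. The elementary bound
$$(1+t)^{-J}\le C\Big(4^{-jJ}+\sum_{i=0}^j4^{-iJ}e^{-2t/4^i}\Big)$$
gives
$$\|v\|_j^2\le C\Big(4^{-jJ}\|v\|^2+\sum_{i=0}^j4^{-iJ}h_{j-i}(v)^2\Big).$$
For $k\in\mathcal I$, Lemma 4(a) gives $h_{j-i}(u_k)\le C2^{i(J-1)}h_j(u_k)$. Consequently
$$\|u_k\|_j\le Ch_j(u_k)\ \ (k\in\mathcal I),\qquad\|v\|_j=O(2^{-jJ})\ \text{ if }h_j(v)=O(2^{-j(J+1)}). \tag{10}$$

*Passing to the limit.* Let $\Lambda_j=\max_{k\in\mathcal I}4^{-js_k}h_j(u_k)$. By the choice of $J$, $2^{-jJ}=o(\Lambda_j)$, and $2^{-jJ}=o(h_j(u_k))$ for $k\in\mathcal I$. Pass to a subsequence along which the maximum is attained at a fixed index $l$ and, for $k\in\mathcal I$,
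$$\frac{4^{-js_k}h_j(u_k)}{\Lambda_j}\to\eta_k,\qquad\frac{\widehat{f_j(u_k)}}{h_j(u_k)}\to P_ke^{-|\xi|^2}\ \text{ in }L^2.$$
Here $\eta_l=1$, and $P_k\ne0$ is homogeneous of degree $d_k$.

If $\psi$ is continuous on $[0,\infty)$ and $\psi(t)=o(t^{-J})$ at infinity, then
$$\frac{(\psi(4^jL)u_k,u_l)}{h_j(u_k)h_j(u_l)}\to\int\psi(|\xi|^2)P_k\overline{P_l}\,d\xi. \tag{11}$$
For compactly supported $\psi$, this follows from (6) applied to $e^{2t}\psi(t)$. The general case follows by density, since by (10) both sides are bounded by $C\sup_t(1+t)^J|\psi(t)|$.

By Lemma 4(b), choose $\phi\in C_c^\infty(U)$ with $h_j(u_l-\phi)=O(2^{-j(J+1)})$. Pair (8) with $\phi$ and divide by $\Lambda_jh_j(u_l)$. By (10), the flat inputs contribute $o(1)$, and replacing $\phi$ by $u_l$ costs $o(1)$. So (11) yields
$$\sum_{k\in\mathcal I}c_k\eta_k\int\psi_k(|\xi|^2)P_k\overline{P_l}\,d\xi=0 .$$

Suppose $k\ne l$ and $\eta_k\ne0$. Taking $j$-th roots in the definition of $\eta_k$ gives $2s_k+d_k=2s_l+d_l$. Since $s_k-s_l\notin\mathbb Z$, the integer $d_k-d_l$ is odd, and the $k$-th integral vanishes by parity. The $l$-th integral is a positive multiple of (9) with $k=l$ and $\sigma=\sigma_l$, so it is nonzero. This contradiction shows that all inputs are flat.

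Finally, for every $J$,
$$(L+\lambda)^{-1}u_k=\sum_{i<J}(-\lambda)^iL^{-i-1}u_k+O(\lambda^J)\quad\text{in }L^2.$$
The exponents $s_k+i$ are pairwise distinct. Inserting these expansions in (5) shows that every coefficient vanishes on $U$. ∎

## 4. A Hardy–Rellich inequality for all powers of $L$

**Proposition 6.** *Assume (3). There are $c_0,C>0$, depending on $A$ and $U$, such that for every $j\ge1$ and every $v\in\operatorname{Dom}(L^j)$ vanishing on $U$,*
$$\|\langle x\rangle^{-2j-c_0}v\|\le\frac{C^j}{(2j)!}\|L^jv\|.$$

Write $X=(x,y)\in\mathbb R^{n+1}$, $r=|x|$, $\mathbb A=\operatorname{diag}(A(x),1)$ and $\mathbb L=L-\partial_y^2=-\operatorname{div}(\mathbb A\nabla)$. We deduce the proposition from a Carleman estimate.

**Lemma 7.** *Assume (3). There are $C,\tau_0\ge1$ such that, for $\tau\ge\tau_0$ and all compactly supported $Z\in H^2(\mathbb R^{n+1})$ vanishing for $r<2$,*
$$\big\||X|^{-\tau-2}Z\big\|\le C^\tau\big\||X|^{1-\tau}\mathbb LZ\big\|.$$

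Convexified logarithmic weights are classical in strong unique continuation; see for instance [KT]. The extra difficulty here is that $\mathbb A$ does not approach the identity along the $y$-axis. We handle this by flattening the level sets of the weight near that axis.

*Proof.* By mollification we may take $Z$ real, smooth and supported in $\{r>1\}$. We choose, in this order, a small $\varepsilon\le1/2$, a large $K$, and a large $\tau_0$. Constants may depend on $n,p,A$. Dependence on $\varepsilon$ or $K$ is shown by subscripts.

**Step 1: the weight.** Let
$$q(r)=\Big(1+\frac\varepsilon p\log(1+r)\Big)^{-p},\qquad\theta=1-q.$$
Then $0\le-rq'\le\varepsilon q$, so $r^\varepsilon q(r)$ is increasing. With $t=\log(1+r)$ we have $1/q\le(1+t)^p$ and $\theta/q\le\varepsilon(1+t)^p$. Thus (3) gives
$$|A-I|+r|\nabla A|\le Cq,\qquad\theta\,(|A-I|+r|\nabla A|)+r\theta'\le C\varepsilon q. \tag{12}$$

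Define
$$\varrho^2=y^2+2\int_0^rs\,\theta(s)\,ds,\qquad Y=\mathbb A\nabla(\varrho^2/2)=(\theta Ax,\,y),$$
$$G=Y(\varrho^2/2)=\theta^2Ax\cdot x+y^2,\qquad\zeta=q(\varrho).$$
Here $Y$ also denotes differentiation along $Y$, and $q$ without an argument means $q(r)$. By (12),
$$\partial_i(\theta Ax)_k=\theta\delta_{ik}+O(\varepsilon q),\qquad Y\mathbb A=O(\varepsilon q),\qquad\operatorname{div}Y=1+n\theta+O(\varepsilon q). \tag{13}$$

We work in $\Omega=\{|X|\ge1/2\}$. There $\varrho\le|X|$ and $\varrho^2\asymp_\varepsilon G\asymp_\varepsilon|X|^2$. By (12) and the monotonicity of $r^\varepsilon q$, each of $\varrho^2$, $G$ and $\frac12YG$ equals $|X|^2+O(r^2q)$. Also
$$r^2q(r)\le|X|^2q(|X|)\le|X|^2\zeta. \tag{14}$$
Hence
$$G/\varrho^2=1+O_\varepsilon(\zeta),\qquad YG/G=2+O_\varepsilon(\zeta). \tag{15}$$

Set
$$\kappa(s)=\exp\Big(K\int_s^\infty q(t)\frac{dt}t\Big),\qquad\varphi=-\tau\int_1^\varrho\kappa(s)\frac{ds}s,\qquad\gamma=\frac{\tau\kappa(\varrho)}{\varrho^2},\qquad V=\gamma^2G.$$
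At infinity $\kappa(s)-1=O_{\varepsilon,K}(\log^{1-p}s)$. Since $p>2$, this gives
$$\varphi=-\tau\log|X|+O_{\varepsilon,K}(\tau)\quad\text{on }\Omega. \tag{16}$$
Direct computation gives
$$\mathbb A\nabla\varphi=-\gamma Y,\qquad V=\mathbb A\nabla\varphi\cdot\nabla\varphi,\qquad\frac{Y\gamma}\gamma=-(2+K\zeta)\frac G{\varrho^2}. \tag{17}$$
Moreover $\gamma\ge\tau|X|^{-2}$ and $V\ge c_\varepsilon\tau\gamma$. Put $w=e^\varphi Z$ and $F=-e^\varphi\mathbb LZ$.

**Step 2: a gradient estimate.** We claim that for small $\varepsilon$, for $\tau\ge\tau_0(\varepsilon,K)$, and for $\omega\in\{q,\zeta\}$,
$$\int\omega|\nabla w|^2\le C\int\omega\,(Vw^2+V^{-1}F^2), \tag{18}$$
with $C$ independent of $\varepsilon,K,\tau$.

Let $\ell=V^{-1/2}$. On $\Omega$ we have $\ell\le C_\varepsilon|X|/\tau$ and $|\nabla\ell|\le C_{\varepsilon,K}/\tau$. Let $B$ be the ball with center $X_0=(x_0,y_0)\in\operatorname{supp}Z$ and radius $\ell(X_0)$. For large $\tau$, the ball $2B$ lies in $\Omega$, and $\ell$ and $\zeta$ vary on it by at most a factor $2$. Since $|\nabla\varphi|\le C/\ell$, the oscillation of $\varphi$ on $2B$ is at most $C$.

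Let $s$ be the exponent conjugate to $p_0/2$, with $p_0$ from (M), and require $\varepsilon s\le1$. Then
$$\Big(\frac1{|B|}\int_B\omega^s\Big)^{1/s}\le C\inf_{2B}\omega.$$
For $\omega=\zeta$ this is clear. For $\omega=q$, put $R=|x_0|+2\ell(X_0)$. On $2B$ we have $q(R)\le q(r)\le q(R)(R/r)^\varepsilon$, and the mean of $R/r$ over $B$ is at most $C$ because $n\ge2$.

Hölder's inequality and (M) now give
$$\int_B\omega e^{2\varphi}|\nabla Z|^2\le C\int_{2B}\omega\,(Vw^2+V^{-1}F^2).$$
By Vitali's lemma, $\operatorname{supp}Z$ is covered by such balls with the balls $\frac15B$ disjoint. Intersecting doubled balls have comparable radii, so the doubled balls have bounded overlap. Summing, and using $|\nabla w|^2\le2e^{2\varphi}|\nabla Z|^2+CVw^2$, proves (18).

**Step 3: the multiplier.** Let $b=1+(n-2)\theta$ and $\mathcal Mw=2Yw+bw$. By (17),
$$F=-\mathbb Lw+Vw+\gamma\mathcal Mw+\gamma Ew,\qquad E=\operatorname{div}Y-b+Y\gamma/\gamma. \tag{19}$$
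By (13), $\operatorname{div}Y-b=2\theta+O(\varepsilon q)$. With (15) and (17) this gives $|E|\le C_{\varepsilon,K}(q+\zeta)$, and therefore
$$\gamma E^2\le C_{\varepsilon,K}\tau^{-1}(q+\zeta)V. \tag{20}$$

Integration by parts, with summation over repeated indices, gives
$$\int(-\mathbb Lw)\mathcal Mw=\int\Big[(\operatorname{div}Y-b)\,\mathbb A\nabla w\cdot\nabla w-2\mathbb A^{ij}\partial_iw\,\partial_jY^k\partial_kw+(Y\mathbb A)\nabla w\cdot\nabla w\Big]-\int w\,\mathbb A\nabla b\cdot\nabla w.$$
By (13), the bracket equals $-2q(\partial_yw)^2+O(\varepsilon q)|\nabla w|^2$.

The last integral is zero if $n=2$. If $n\ge3$, then $\operatorname{div}_x(qx/r^2)\ge q/(2r^2)$, which gives the Hardy inequality $\int qw^2/r^2\le16\int q|\nabla w|^2$. Since $|\nabla b|\le C\varepsilon q/r$, in all dimensions
$$\int(-\mathbb Lw)\mathcal Mw\ge-2\int q(\partial_yw)^2-C\varepsilon\int q|\nabla w|^2. \tag{21}$$

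From $2y\,\partial_yw=\mathcal Mw-bw-2\theta Ax\cdot\nabla_xw$ we get
$$|X|^2(\partial_yw)^2\le C\big((\mathcal Mw)^2+w^2+r^2|\nabla w|^2\big).$$
With (14), this yields
$$q(\partial_yw)^2\le C\tau^{-1}\gamma(\mathcal Mw)^2+C_\varepsilon\tau^{-2}qVw^2+C\zeta|\nabla w|^2. \tag{22}$$

For the potential term, $\int Vw\,\mathcal Mw=\int(b-\operatorname{div}Y-YV/V)\,Vw^2$. By (13), (15) and (17),
$$\begin{aligned}b-\operatorname{div}Y-\frac{YV}V&=-2\theta+O(\varepsilon q)+(4+2K\zeta)\frac G{\varrho^2}-\frac{YG}G\\&\ge(2-C\varepsilon)q+(c_\varepsilon K-C_\varepsilon)\zeta.\end{aligned} \tag{23}$$

**Step 4: absorption.** Multiply (19) by $\mathcal Mw$ and integrate. Use
$$|F\mathcal Mw|+|\gamma Ew\mathcal Mw|\le\tfrac12\gamma(\mathcal Mw)^2+\gamma^{-1}F^2+\gamma E^2w^2$$
together with (20)–(23). For large $\tau$, the terms containing $(\mathcal Mw)^2$ have a nonnegative total and can be dropped. We obtain
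$$\int\big[(2-C\varepsilon)q+(c_\varepsilon K-C_\varepsilon)\zeta\big]Vw^2\le C\int(\varepsilon q+\zeta)|\nabla w|^2+\frac{C_{\varepsilon,K}}\tau\int(q+\zeta)Vw^2+\int\frac{F^2}\gamma.$$
Insert (18). Choose $\varepsilon$ small, then $K$ large, then $\tau_0$ large. This gives
$$\int qVw^2\le C\int\gamma^{-1}F^2.$$
On the support of $Z$ we have $qV\ge c_\varepsilon|X|^{-4}$ and $\gamma^{-1}\le|X|^2$. Now (16) proves the lemma. ∎

*Proof of Proposition 6.* A translation and a dilation preserve (3) and change the inequality only by a factor $C^j$. So we may assume $B_2\subset U$. Put
$$Z(x,y)=\sum_{i=0}^{j-1}\frac{y^{2i}}{(2i)!}L^iv(x),\qquad\text{so that}\qquad\mathbb LZ=\frac{y^{2j-2}}{(2j-2)!}L^jv.$$
Then $Z\in H^2_{\rm loc}$ vanishes for $r<2$, and $\|Z\|_{H^1(|X|<2R)}=O(R^{2j-3/2})$ as $R\to\infty$.

Apply Lemma 7 with $\tau=2j+\tau_0$ to $\chi(X/R)Z$, where $\chi\in C_c^\infty(\{|X|<2\})$ equals $1$ on $\{|X|\le1\}$. Since $\nabla A$ is bounded, the commutator contributes $O(R^{1-\tau+2j-3/2})$, which tends to zero. On $\{r\ge2\}$ we have $|X|^{1-\tau}|y|^{2j-2}\le(1+y^2)^{-1/2}$. Therefore
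$$\big\||X|^{-\tau-2}Z\big\|\le\frac{\sqrt\pi\,C^\tau}{(2j-2)!}\|L^jv\|.$$

For fixed $x$, $Z(x,\cdot)$ is a polynomial of degree less than $2j$. Its Legendre expansion gives
$$|v(x)|^2=|Z(x,0)|^2\le2j^2\int_{-1}^1|Z(x,y)|^2dy.$$
As $|X|\le\langle x\rangle$ for $|y|\le1$, the proposition follows with $c_0=\tau_0+2$. ∎

## 5. Quasi-analyticity

Let $\mathbb D=\{1,2,4,\dots\}$. We need a quantitative Denjoy–Carleman lemma, in the spirit of Bang [Ba].

**Lemma 8.** *Let $K\in\mathbb D$, and let $f\in C^\infty([0,T])$ vanish to infinite order at $0$. Suppose $|f^{(m)}|\le a_m^m$ for all $m\in\mathbb D$ with $m\ge K$, where $a_m>0$. If*
$$T\le\frac1{128}\sum_{m\in\mathbb D,\ m\ge K}\frac m{a_m},$$
*then $|f|\le16^{-K}$ on $[0,T]$.*

*Proof.* Extend $f$ by zero to the left. Let $m\in\mathbb D$, $m\ge K$, and suppose $|f|\le16^{-2m}$ at all points up to $s$. Put $h=1/(128a_m)$ and let $t\le\min(T,s+mh)$.

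Interpolate $f$ at the $m$ points $t-ih$, $m\le i\le2m-1$, all of which are at most $s$. The absolute values of the Lagrange coefficients at $t$ have sum at most $2^{m-1}\binom{2m-1}m\le8^m$. The interpolation error is at most $\binom{2m-1}m(a_mh)^m\le32^{-m}$. Hence
$$|f(t)|\le8^m16^{-2m}+32^{-m}\le16^{-m}.$$

Start with $s=0$ and a large $m\in\mathbb D$, and repeat this step, halving $m$ each time until $m=K$. Then let the starting value tend to infinity and use continuity. ∎

For the rest of this section, suppose that
$$\|u\|=1,\qquad u\in\bigcap_j\operatorname{Dom}(L^{-j}),\qquad L^{-j}u=0\text{ on }U\text{ for all }j\ge0. \tag{24}$$
Put $\mathcal B=L^{-1/2}$ and
$$a_m=\|\mathcal B^mu\|^{1/m},\qquad\delta_m=\sum_{i\in\mathbb D,\ i\ge m}\frac i{a_i}.$$
The sequence $a_m$ is positive and nondecreasing.

**Lemma 9.** *If (24) holds, then $\delta_1<\infty$.*

*Proof.* Let $\phi\in C_c^\infty(U)$ have norm $1$. The function $(\cos(s\mathcal B)u,\phi)$ vanishes to infinite order at $s=0$, and its $m$-th derivative is bounded by $a_m^m$. If $\delta_1=\infty$, it vanishes identically by Lemma 8. By uniqueness of the cosine transform, $(E_L(\cdot)u,\phi)=0$. Then $u=0$ by (U), a contradiction. ∎

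**Proposition 10.** *Assume (3). If $u\in\mathcal R$ satisfies (24), then the series in (4) converges.*

*Proof.* Put $r_m=\|\langle x\rangle^mu\|^{1/m}$, a nondecreasing sequence, and $u_\rho=1_{\{\langle x\rangle\le\rho\}}u$. Constants may depend on $u$, $A$ and $U$, but not on $m$, $K$ or $\rho$. Fix $m\in\mathbb D$ with $m\ge2$, and write $\delta=\delta_m$, which is finite by Lemma 9.

**Step 1: two consequences of Proposition 6.** For even $l\ge2$ we have $\|\langle x\rangle^{-l-c_0}\mathcal B^lu\|\le C^l/l!$. Since $\|\langle x\rangle^{l+c_0}u_\rho\|\le C\rho^l$, there is $C_0$ such that
$$|(\mathcal B^lu,u_\rho)|\le\frac{(C_0\rho)^l}{l!}\qquad(l\ge0\text{ even},\ \rho>0). \tag{25}$$
Also $\|\langle x\rangle^{m+c_0}u\|\le r_{2m}^m\|\langle x\rangle^{2c_0}u\|^{1/2}$ by Cauchy–Schwarz. As $a_{m/2}^m=(\mathcal B^mu,u)$, we get
$$a_{m/2}\le Cr_{2m}/m. \tag{26}$$
For root-exponential decay, $r_m=O(m^2)$, and (26) already contradicts Lemma 9. To reach (4) we need a second bound on $a_{m/2}$.

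**Step 2: polynomial approximation.** Let $K\in\mathbb D$ satisfy $m\le K\le\delta a_m/2$. Then $\delta_K\ge\delta-K/a_m\ge\delta/2$. Put
$$z=\frac K\delta,\qquad\rho=\frac{Kz}{8C_0},\qquad g(s)=(\cos(s\mathcal B)u,u_\rho).$$
By (25), the Taylor series $g_0$ of $g$ at $0$ defines an entire function. For $i\ge K$ and $|s|\le\delta$, the inequality $(i+l)!\ge i!\,i^l$ gives
$$|g_0^{(i)}(s)|\le\frac{(C_0\rho)^i}{i!}e^{C_0\rho\delta/i}\le\Big(\frac{e^{9/8}z}8\Big)^i\le z^i\le a_i^i.$$
Also $|g^{(i)}|\le a_i^i$. Lemma 8, applied to the even function $(g-g_0)/2$, gives $|g-g_0|\le2\cdot16^{-K}$ for $|s|\le\delta/256$.

On the same interval, $g_0$ differs from its Taylor polynomial $\Pi$ of degree less than $K$ by at most $(K/256)^K/K!\le16^{-K}$. So
$$|g(s)-\Pi(s)|\le3\cdot16^{-K}\qquad(|s|\le\delta/256). \tag{27}$$

**Step 3: a spectral tail bound.** Let $\nu$ be the spectral probability measure of $\mathcal B$ associated with $u$. Consider the even trigonometric polynomial
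$$\Theta(t)=\sum_{i=K/2}^K\binom Ki\sin^{2i}(t/2)\cos^{2K-2i}(t/2)=\sum_{|k|\le K}\Theta_ke^{\mathrm ikt}.$$
It is a binomial tail probability, so $0\le\Theta\le1$, and $\Theta\ge1/2$ where $\cos t\le0$. Moreover $\sum|\Theta_k|\le2^K$. Since $\Theta(t)=O(t^K)$ at $0$, we have $\sum_k\Theta_kk^l=0$ for $l<K$.

For $0<h\le1/(256z)$ and $|k|\le K$ we have $|kh|\le\delta/256$. So (27) gives
$$|(\Theta(h\mathcal B)u,u_\rho)|=\Big|\sum_k\Theta_k\,(g-\Pi)(kh)\Big|\le3\cdot8^{-K}.$$
Since $\|u-u_\rho\|\le(r_{2m}/\rho)^m$,
$$\int\Theta(ht)\,d\nu(t)\le3\cdot8^{-K}+(r_{2m}/\rho)^m.$$
Average over $h$. If $t\ge1024z$, then $\cos(ht)\le0$ on at least $2/5$ of the range of $h$. Hence
$$\nu([1024z,\infty))\le15\cdot8^{-K}+5\Big(\frac{8C_0r_{2m}}{\delta z^2}\Big)^m. \tag{28}$$

Put
$$\Lambda=\max\Big(\frac m\delta,\sqrt{\frac{r_{2m}}\delta}\Big).$$
Since $8^{-K}\le(2m/K)^{2m}$, the right side of (28) is at most $(C\Lambda/z)^{2m}$. It follows that, with a constant $C_1\ge2048$,
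$$\nu([t,\infty))\le(C_1\Lambda/t)^{2m}\qquad(0<t\le a_m). \tag{29}$$
Indeed, (29) is trivial for $t\le2048\Lambda$. Otherwise choose $K\in\mathbb D$ with $\delta t/2048<K\le\delta t/1024$. This $K$ is admissible in Step 2, and (28) applies.

**Step 4: summation.** By (29) and $\nu\le1$,
$$\int_{t<a_m}t^m\,d\nu\le2(C_1\Lambda)^m.$$
By Cauchy–Schwarz and (29),
$$\int_{t\ge a_m}t^m\,d\nu\le a_m^m\,\nu([a_m,\infty))^{1/2}\le(C_1\Lambda)^m.$$
The two integrals add up to $a_{m/2}^m$, so $a_{m/2}\le3C_1\Lambda$. If $\Lambda=m/\delta$, take the geometric mean of this bound and (26). In either case,
$$a_{m/2}\le C\sqrt{r_{2m}/\delta_m}. \tag{30}$$

Let $\beta_m=m/\sqrt{r_{2m}}$. By (26) and (30), there is $c\in(0,1]$ such that
$$\delta_{m/2}-\delta_m=\frac m{2a_{m/2}}\ge3c\max\big(\beta_m^2,\ \beta_m\sqrt{\delta_m}\big).$$
Therefore $\sqrt{\delta_{m/2}}\ge\sqrt{\delta_m}+c\beta_m$. This telescopes, and the monotonicity of $r_i$ gives
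$$\sum_{i\ge4}r_i^{-1/2}\le2\sum_{m\in\mathbb D,\ m\ge2}\beta_m\le\frac{2\sqrt{\delta_1}}c<\infty.\qquad∎$$

## 6. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* By Proposition 5, each nonzero input satisfies (24) after normalization. By Proposition 10, it violates (4). So all inputs vanish except possibly one, say $u_N$.

Now (5) says that $(L+\lambda)^{-1}u_N=0$ on $U$ for all $\lambda>0$. By uniqueness of the Stieltjes transform, $(E_L(\cdot)u_N,\phi)=0$ for all $\phi\in C_c^\infty(U)$. By (U), $u_N=0$. ∎

*Proof of Theorem 3.* Suppose some input $u$ is nonzero, and normalize it. By Proposition 5 it is flat and satisfies (24). By (D) and Cauchy–Schwarz, $\|\langle x\rangle^me^{-tL}u\|$ decays faster than any power of $t$, for every $m$. Hence
$$v_j:=L^{-j}u=\frac1{(j-1)!}\int_0^\infty t^{j-1}e^{-tL}u\,dt\in\mathcal R\cap H^1\qquad(j\ge1).$$

Let $\operatorname{supp}u\subset\overline{B_R}$. Then $Lv_1=0$ outside $\overline{B_R}$. By local boundedness of solutions, $v_1$ decays pointwise faster than any power.

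Inversion is conformal in the plane. So $v_1(x/|x|^2)$ is a bounded, finite-energy solution of a uniformly elliptic divergence-form equation in the punctured disc of radius $1/R$. A point has zero capacity, so it is a weak solution in the whole disc. It vanishes to infinite order at $0$. In the plane, such equations have the strong unique continuation property even with bounded measurable coefficients [Al]. Thus $\operatorname{supp}v_1\subset\overline{B_R}$.

By induction every $v_j$ is supported in $\overline{B_R}$. Poincaré's inequality gives $\|v_{j+1}\|^2\le C(v_j,v_{j+1})$, so $\|v_j\|\le C^j$. Then $a_m$ is bounded, contradicting Lemma 9. ∎

**Distributional inputs.** Let $u$ belong to the dual of $\operatorname{Dom}((1+L)^{\sigma/2})$ for some $\sigma\ge0$. When $A-I$ has compact support, this dual is $H^{-\sigma}$. Define
$$\mu_m(u)=1+\sup\big\{R^m|u(\phi)|:R\ge1,\ \phi\in C_c^\infty(\{|x|>R\}),\ \|(1+L)^{\sigma/2}\phi\|\le1\big\}.$$
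*Theorem 1 holds for such inputs, with $\mu_m(u)$ in place of $\|\langle x\rangle^mu\|$ in (4) and in the definition of $\mathcal R$. Theorem 3 holds for compactly supported distributions.*

To see this, use the self-adjoint regularizers $S_\epsilon$ of [LL, Lemma 2.6]. They map each spectral Sobolev space of $L$ boundedly into every other and commute with the powers of $L$. They enlarge supports by at most $C\epsilon$ and converge strongly to the identity. For small $\epsilon$, the functions $S_\epsilon u_k\in L^2$ therefore satisfy (1) on a smaller ball.

By duality, $\|S_\epsilon u\|_{L^2(|x|>R+1)}\le C_\epsilon R^{-m-1}\mu_{m+1}$. Summing over dyadic $R$ gives
$$\|\langle x\rangle^mS_\epsilon u\|\le C_\epsilon^{m+1}\mu_{m+1}.$$
The shift of index does not affect divergence in (4). Indices with $\mu_{m+1}^{1/(m+1)}>m^4$ contribute a finite amount, and for the others $\mu_{m+1}^{1/m}\le C\mu_{m+1}^{1/(m+1)}$. So $S_\epsilon u_k=0$, and letting $\epsilon\to0$ gives $u_k=0$.

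The classes $\mathscr D_{1/2}\subset\mathscr D_{\log,1}$ of [LL] have $\mu_m^{1/m}\le Cm^2\log^2(e+m)$, so they are covered.

## 7. Necessity of Carleman's condition

*Proof of Theorem 2.* As in [LL, Section 6], we use a profile with vanishing moments and its causal fractional derivative. We build the profile from the classical infinite product of Denjoy–Carleman theory, and we superpose plane waves to treat all dimensions at once.

**The profile.** The ratios $q_j=M_j/M_{j-1}$ are nondecreasing and $q_j\ge M_j^{1/j}$. So $\sum q_j^{-1/2}<\infty$, and in particular $q_j\ge cj^2$. Hence
$$(m-l)!\,M_l\le C^mM_m\qquad(0\le l\le m). \tag{31}$$

Let $\Psi_0$ be a real even Schwartz function with $\Psi_0(0)=1$ and Fourier support in $[-1,1]$. Take $a>1+2\sum q_j^{-1/2}$ and set
$$\Psi(t)=\Psi_0(t)\cos(at)\prod_{j\ge1}\bigg(\frac{\sin(t/\sqrt{q_j})}{t/\sqrt{q_j}}\bigg)^2 .$$
Then $t^{2m}|\Psi(t)|\le M_m|\Psi_0(t)|$ for all $m$. The Fourier transform of $\Psi$ vanishes near $0$, so all moments of $\Psi$ vanish.

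Choose a nonzero, nonnegative $\chi\in C_c^\infty((R,R+1))$. For $\operatorname{Re}\kappa\ge0$ let
$$H(\kappa)=\int\chi(t)e^{-\kappa t}dt\ \int_{\mathbb R}\Psi(t)e^{-\kappa t^2}dt.$$
This function is holomorphic in the open half-plane and continuous on its closure. It is nonzero for large real $\kappa$, because $\Psi(0)=1$. Also $e^{R\kappa}H(\kappa)$ decays faster than any power of $|\kappa|$.

The function $f(k)=H(\mathrm ik)$ is Schwartz and vanishes to infinite order at $0$. By Leibniz' rule, for each fixed integer $d\ge0$,
$$(1+|k|)^d|f^{(l)}(k)|\le C_d^{m+1}M_m\qquad(l\le m+d). \tag{32}$$

For $\beta\ge0$ put
$$F_\beta(t)=\frac1{2\pi}\int_{\mathbb R}e^{\mathrm ikt}(\mathrm ik)^\beta f(k)\,dk,$$
using the principal branch. This is a nonzero real Schwartz function. By the Paley–Wiener theorem, it vanishes for $t<R$ and has Laplace transform $\kappa^\beta H(\kappa)$.

**Plane waves.** Define
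$$W_\beta(x)=\int_{S^{n-1}}F_\beta(x\cdot\omega)\,d\omega.$$
This function vanishes on $B_R$. Polar coordinates give
$$\widehat{W_\beta}(\xi)=c_n|\xi|^{\gamma}g(|\xi|),\qquad\gamma=\beta+1-n,\qquad g=\operatorname{Re}(\mathrm i^\beta f).$$
Since $g$ vanishes to infinite order at $0$, $W_\beta$ is Schwartz. It is nonzero because the even part of $F_\beta$ is nonzero.

Write $k=|\xi|$. By induction, $\partial_{\xi_1}^m[k^\gamma g(k)]$ is a sum of at most $3^m$ terms $c\,\xi_1^jk^{\gamma-m+l-j}g^{(l)}(k)$, with $0\le j,l\le m$ and $|c|\le(Cm)^{m-l}$. Since $m^{m-l}\le e^m(m-l)!$,
$$|\partial_{\xi_1}^m\widehat{W_\beta}(\xi)|\le C^{m+1}\max_{l\le m}\,(m-l)!\,k^{\gamma-m+l}|g^{(l)}(k)|.$$
Fix $d\ge|\gamma|+n$. For $k\le1$, use (32) and the Taylor bound
$$|g^{(l)}(k)|\le\frac{k^{m+d-l}}{(m-l)!}\sup|g^{(m+d)}|.$$
For $k\ge1$, use (32) with $m$ replaced by $l$, and then (31). In both cases,
$$|\partial_{\xi_1}^m\widehat{W_\beta}(\xi)|\le C^{m+1}M_m(1+k)^{-n}.$$
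The same bound holds in each coordinate. By Plancherel's theorem, $W_\beta\in\mathcal C\{M\}$.

**The cancellation.** The free resolvent acts on a plane wave as the one-dimensional resolvent. So for $\kappa>0$ and $x\in B_R$,
$$(-\Delta+\kappa^2)^{-1}W_\beta(x)=\int_{S^{n-1}}\int_R^\infty\frac{e^{-\kappa|x\cdot\omega-t|}}{2\kappa}F_\beta(t)\,dt\,d\omega=\frac{\kappa^\beta H(\kappa)}{2\kappa}\int_{S^{n-1}}e^{\kappa x\cdot\omega}d\omega .$$
Take
$$u_1=-\sin(\pi s_2)\,W_{2(s_2-s_1)},\qquad u_2=\sin(\pi s_1)\,W_0.$$
For every $\lambda=\kappa^2>0$, the function
$$v_\lambda=(-\Delta+\lambda)^{-1}\big(\sin(\pi s_1)\lambda^{s_1}u_1+\sin(\pi s_2)\lambda^{s_2}u_2\big)$$
then vanishes on $B_R$. Hence $(A-I)\nabla v_\lambda=0$ everywhere, and $-\Delta$ may be replaced by $L$ in this formula. This is (5) on $B_R$ with $b_1=b_2=1$. By (R), $L^{s_1}u_1+L^{s_2}u_2=0$ on $B_R$. ∎
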